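# A sharp Poincaré–Birkhoff theorem for Reeb flows on spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hryniewicz, Momin and Salomão proved that a non-resonant Hopf link of closed Reeb orbits on the tight 3-sphere forces one closed orbit in each primitive class of a twist interval. We enlarge the interval, using the periods of the link, and obtain two or four orbits in each class, with linear period bounds. No non-degeneracy assumption and no surface of section is needed. The interval and the counts are optimal, apart from one borderline case. We also extend the theorem to spheres and lens spaces of every dimension $2n-1$, where we find $n$ orbits per class.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$, write $z=(z_0,\dots,z_{n-1})\in\mathbb C^n$, and let $\lambda_0=\frac12\sum(x_jdy_j-y_jdx_j)$. Consider $\lambda=f\lambda_0$ on $S^{2n-1}$, with $f>0$ smooth. Put $D_j=\{z_j=0\}\cap S^{2n-1}$ and $D=\bigcup D_j$. Call $\lambda$ **adapted** if its Reeb flow preserves each $D_j$.

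For $n=2$ this says that the components $L_0=D_0$ and $L_1=D_1$ of the standard Hopf link are closed orbits. Every form considered in [HMS] can be put in this position [HMS, Remark 1.1]. In any dimension, $\lambda$ is adapted if $f$ is even in each $z_j$.

To include lens spaces, fix a finite subgroup $\Gamma$ of the torus $\mathbb R^n/\mathbb Z^n$ of coordinate rotations, acting freely on the sphere and preserving $f$. Let $\Lambda\subset\mathbb R^n$ be its preimage. "Closed orbit" means closed in $S^{2n-1}/\Gamma$. The main case is $\Gamma=\{1\}$, $\Lambda=\mathbb Z^n$.

Let $\gamma$ be a closed orbit of period $T$, not necessarily minimal, lifted to the sphere. If $\gamma\not\subset D_j$, let $2\pi\vartheta_j(t)$ be a continuous argument of $z_j(\gamma(t))$. If $\gamma\subset D_j$, use instead the argument of $dz_j(\xi(t))$, where $\xi$ is a solution of the linearized flow transverse to $D_j$. Set
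$$\ell_j(\gamma)=T\lim_{t\to\infty}\vartheta_j(t)/t .$$
For a primitive $v\in\Lambda$, a **$v$-orbit** is a closed orbit disjoint from $D$ with $\ell(\gamma)=v$. It is automatically prime. On the sphere, $v$ lists its linking numbers with the $D_j$. Orbits are counted by their images, and $N(T)$ is the number of prime closed orbits of period at most $T$.

For $n=2$, let $T_i$ be the prime period of $L_i$ in $S^3$. Let $\theta_i=\rho(L_i)-1$, where $\rho$ is the transverse rotation number in a global frame. Then
$$u_0:=\ell(L_0)=(\theta_0,1),\qquad u_1:=\ell(L_1)=(1,\theta_1).$$
Vectors with a positive entry are ordered by their argument in $(-\pi/2,\pi)$.

### 1.2 Previous results

**Theorem** (Hryniewicz–Momin–Salomão [HMS]). *Let $n=2$, let $\Gamma=\{1\}$ or $\{\pm1\}$, and let $\lambda$ be adapted. If a primitive $v$ lies strictly between $u_0$ and $u_1$, there is at least one $v$-orbit.*

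This extends work of Angenent [An] and Momin [M]. To my knowledge it is still the strongest theorem on orbits with prescribed linking numbers with a Hopf link that needs no global surface of section. The related results are as follows.

- Contact homology in link complements was used by Albach [Al] to prove quadratic growth of closed geodesics on reversible Finsler 2-spheres. See also [B] for billiards. For non-resonant Hopf links, a quadratic lower bound is implicit in the action estimates of [HMS].
- With a surface of section, Franks' theorem [F] gives larger twist intervals. See [HLOQS] for one involving the contact volume.
- By [CHHL1, CHHL2], there are infinitely many closed orbits on $S^3$ unless $\theta_0=T_0/T_1=1/\theta_1$. That argument gives neither linking numbers nor a growth rate.
- Higher-dimensional Poincaré–Birkhoff theorems for Hamiltonian systems include [CZ, G, FU]; see also [BPS, X]. These fix the period and impose conditions on the Hamiltonian, or on all trajectories, at the boundary of a region.

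### 1.3 New results

For $n=2$ put $w=(T_0,T_1)$. Let $J_i$ be the sector from the ray of $u_i$ (excluded) to the ray of $w$ (included):
$$J_0=\{(p,q):q>0,\ p/q\in(\theta_0,T_0/T_1]\},\qquad J_1=\{(p,q):p>0,\ q/p\in(\theta_1,T_1/T_0]\}.$$
Here $(a,b]$ means $[b,a)$ if $b<a$, and is empty if $a=b$.

**Theorem A.** *Let $n=2$, let $\lambda$ be adapted, and let $v\in\Lambda$ be primitive.*

(a) *If $v\in J_0\cup J_1$, there are at least two $v$-orbits.*

(b) *If $u_0,u_1$ lie on the same side of $w$ and $v\in J_0\cap J_1$, there are at least four $v$-orbits.*

(c) *These orbits can be chosen with period at most $C|v|$, where $C$ is independent of $v$. Hence $\liminf_{T\to\infty} N(T)/T^2>0$ unless $\theta_0=T_0/T_1=1/\theta_1$.*

(d) *Let $\Gamma=\{1\}$. Prescribe $\theta_0,\theta_1\in\mathbb R$, $T_0,T_1>0$ and a primitive $v$, such that $u_0,u_1,w,v$ do not all lie on one ray. Then some adapted form with these data has exactly the number of $v$-orbits (0, 2 or 4) guaranteed by (a) and (b).*

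The set $J_0\cup J_1$ always contains the twist interval of [HMS]. It is strictly larger whenever $w$ lies outside the closed sector between $u_0$ and $u_1$. For example, suppose $\theta_0=1/\theta_1>0$ and $\theta_0\ne T_0/T_1$. The link is then resonant and [HMS] gives no orbit, while Theorem A gives four in each of infinitely many classes. I do not decide the case excluded in (d).

Now let $n$ be arbitrary and let $s\in\{+,-\}$. A closed orbit $\gamma\subset D$ is an **$s$-obstruction** for $v$ if
$$\ell_j(\gamma)=v_j\ \text{ when }\gamma\not\subset D_j,\qquad s\,(\ell_j(\gamma)-v_j)\ge0\ \text{ when }\gamma\subset D_j .$$
Put $F_v=\pi f\sum v_j|z_j|^2$. With $\mathcal T$ ranging over the orbits of the torus action on $S^{2n-1}$, define
$$W^+=\Big[\max_{\mathcal T}\min_{\mathcal T}F_v,\ \max F_v\Big],\qquad W^-=\Big[\min F_v,\ \min_{\mathcal T}\max_{\mathcal T}F_v\Big].$$
The inner extremum is over the points of $\mathcal T$. Whenever $W^+$ is used, $v$ is assumed to have a positive entry. Whenever $W^-$ is used, all entries are assumed positive. Thus $W^s\subset(0,\infty)$.

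**Theorem B.** *Let $\lambda$ be adapted and $v\in\Lambda$ primitive. Suppose no $s$-obstruction for $v$ has period in $W^s$. Then for every $\delta>0$ there are at least $n$ distinct $v$-orbits with periods within $\delta$ of $W^s$.*

For $n=2$, the two alternative hypotheses of [HMS] imply the absence of $+$-obstructions and of $-$-obstructions, respectively. So Theorem B extends their theorem to all dimensions. The number $n$ cannot be increased (Section 6).

**Corollary C.** *If Theorem B applies to all primitive $v$ in an open cone $U$, then*
$$\liminf_{T\to\infty}\frac{N(T)}{T^n}\ \ge\ \frac{n|\Gamma|}{\zeta(n)}\operatorname{vol}\{v\in U:\max F_v<1\}.$$
*If no closed orbit in $D$ has all $\ell_j>0$, one can take $U=(0,\infty)^n$.*

The proofs use no holomorphic curves. In action-angle coordinates, $D$ becomes the boundary of the orthant $\{I_j\ge0\}$. We treat these inequalities as constraints and impose them by a penalty. Obstructions then appear as the Karush–Kuhn–Tucker points of the constrained problem. The penalized problem is solved by the cup-length method of Conley and Zehnder [CZ], using Chaperon's broken trajectories [Ch].

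## 2. Action-angle coordinates

Let $\mathbb T=\mathbb R^n/\Lambda$ and $\mathcal C=[0,\infty)^n\setminus\{0\}$, with coordinates $\varphi$ and $I$. Hamilton's equations are $\dot\varphi=\partial_IH$, $\dot I=-\partial_\varphi H$.

Call $H:\mathbb T\times\mathcal C\to(0,\infty)$ **admissible** if it is $C^1$, smooth in the interior, homogeneous of degree one in $I$, and satisfies
$$|\partial_{\varphi_j}H|\le BI_j\quad\text{for all }j\tag{1}$$
for some constant $B$. The functions $\omega_j=\partial_{I_j}H$ are homogeneous of degree zero, hence bounded. We set $H(\varphi,0)=0$. For admissible $H$, put $F_v=\langle v,I\rangle/H$ and define $W^\pm$ as above, using the tori $\mathbb T\times\{I\}$.

An **$s$-boundary solution** of period $T>0$ is a Lipschitz curve $(\varphi,I):\mathbb R\to\mathbb R^n\times\mathcal C$ in $\{H=1\}$ with
$$\varphi(t+T)=\varphi(t)+v,\qquad I(t+T)=I(t),$$
such that, for some nonempty set $E$ of indices:

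- if $j\notin E$, then $I_j>0$ and $(\varphi_j,I_j)$ satisfies Hamilton's equations;
- if $j\in E$, then $I_j\equiv0$ and $s(\dot\varphi_j-\omega_j)\le0$ almost everywhere.

Given an adapted form, put $H(z)=|z|^2/f(z/|z|)$ and $z_j=\sqrt{I_j/\pi}\,e^{2\pi i\varphi_j}$. Then $\lambda_0=\sum I_jd\varphi_j$. Radial projection identifies the Reeb flow with the Hamiltonian flow on $\{H=1\}$, and the two definitions of $F_v$ agree.

**Lemma 1.** *This $H$ is admissible. Every $s$-boundary solution gives an $s$-obstruction of the same period.*

*Proof.* The Hamiltonian vector field on $\mathbb C^n\setminus\{0\}$ is homogeneous and tangent to $\{z_j=0\}$. Hadamard's lemma and a partition of unity on the sphere give $\dot z_j=M_j(z)z_j$, where $M_j$ is a smooth real $2\times2$ matrix, homogeneous of degree zero. With $e_j=e^{2\pi i\varphi_j}$, we obtain
$$\omega_j=\tfrac1{2\pi}\langle M_j(z)e_j,ie_j\rangle,\qquad -\partial_{\varphi_j}H=2I_j\langle M_j(z)e_j,e_j\rangle.\tag{2}$$
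These expressions extend continuously to $\mathbb T\times\mathcal C$ and give (1).

A boundary solution defines a trajectory $z(t)$, with $z_j\equiv0$ exactly for $j\in E$. It closes up modulo $\Gamma$ after time $T$, and $\ell_j=v_j$ for $j\notin E$.

For $j\in E$, the $z_j$-component of the linearized flow solves $\dot\xi=M_j(z(t))\xi$. Its angle therefore solves
$$\dot\vartheta=a(t,\vartheta):=\tfrac1{2\pi}\langle M_j(z(t))e^{2\pi i\vartheta},ie^{2\pi i\vartheta}\rangle .$$
By (2), $s(\dot\varphi_j-a(t,\varphi_j))\le0$. Take $\vartheta(0)=\varphi_j(0)$. The comparison principle for scalar differential equations gives $s(\varphi_j-\vartheta)\le0$ for $t\ge0$. Dividing by $t$ and letting $t\to\infty$ gives $s(v_j-\ell_j)\le0$. ∎

Theorem B therefore follows from the next statement, which is proved in Sections 3 and 4.

**Proposition 2.** *Let $H$ be admissible and $v$ primitive. Suppose no $s$-boundary solution has period in $W^s$. Then for every $\delta>0$, the level $\{H=1\}$ contains $n$ distinct closed orbits of class $v$ in the interior of $\mathbb T\times\mathcal C$, with periods within $\delta$ of $W^s$.*

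## 3. A multiplicity lemma on $T^*\mathbb T$

For a Hamiltonian $G$ on $\mathbb T\times\mathbb R^n$, the action of a 1-periodic orbit is $\mathcal A=\int_0^1(\langle I,\dot\varphi\rangle-G)\,dt$.

**Lemma 3.** *Let $v\in\Lambda$ be primitive. Let $G\in C^\infty(\mathbb T\times\mathbb R^n)$ have bounded first and second derivatives. Assume:*

(i) *there are $K>\max|v_j|$ and $R_0$ such that $\partial_{I_j}G=\pm K$ whenever $\pm I_j\ge R_0$;*

(ii) *$\langle v,I\rangle-G(\varphi,I)\le b$ everywhere;*

(iii) *for some $I^*$, we have $\langle v,I^*\rangle-G(\varphi,I^*)\ge a$ for all $\varphi$.*

*Then $G$ has at least $n$ one-periodic orbits of class $v$, with distinct images and with actions in $[a,b]$.*

*Proof.* **Step 1: the discrete action.** Lift the flow to $\mathbb R^{2n}$. Choose an integer $N\ge2$ such that the derivative of the time-$t$ map is within $1/2$ of the identity for $0\le t\le1/N$. For such $t$ and any $(q,P)$, there is a unique trajectory on $[0,t]$ with initial angle $q$ and final momentum $P$. It depends smoothly on $(t,q,P)$. Denote its initial momentum by $p$ and its final angle by $Q_t$, and put
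$$S_t(q,P)=\langle P,Q_t-q\rangle-\int_0^t(\langle I,\dot\varphi\rangle-G)\,dt' .$$
The first variation formula gives
$$\partial_qS_t=p-P,\qquad\partial_PS_t=Q_t-q,\qquad\partial_tS_t=G(Q_t,P).\tag{3}$$
So $S=S_{1/N}$ is $\Lambda$-periodic in $q$ and has bounded gradient.

Consider sequences $(q_k,P_k)_{0\le k<N}$, modulo simultaneous translation of the $q_k$ by $\Lambda$. Set $q_N=q_0+v$ and $P_{-1}=P_{N-1}$, and define
$$\Phi=\sum_{k=0}^{N-1}\big(\langle P_k,q_{k+1}-q_k\rangle-S(q_k,P_k)\big).$$
By (3), a sequence is critical exactly when the time-$1/N$ map sends $(q_k,P_{k-1})$ to $(q_{k+1},P_k)$ for each $k$. Thus critical points correspond to parametrized 1-periodic orbits of class $v$, and the critical value is the action.

Use the coordinates $q=q_0$, $J=P_0$, and
$$x_k=q_k-q_0-kv/N,\qquad y_k=P_{k-1}-P_k\qquad(1\le k<N).$$
The domain becomes $X=\mathbb T\times\mathbb R^m_x\times\mathbb R^m_y\times\mathbb R^n_J$, with $m=n(N-1)$. Summation by parts and (3) give
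$$\Phi=\langle x,y\rangle+V,\qquad V=\sum_k\int_0^{1/N}\big(\langle v,P_k\rangle-G(Q_t(q_k,P_k),P_k)\big)\,dt.$$
The gradient of $V$ is bounded. By (ii), $V\le b$. By (iii), $V\ge a$ when all $P_k=I^*$. By (i), $V\to-\infty$ as $|(y,J)|\to\infty$, uniformly in $(q,x)$.

**Step 2: the Palais–Smale condition.** Suppose $d\Phi\to0$ along a sequence. Since $\partial_x\Phi=y+O(1)$ and $\partial_y\Phi=x+O(1)$, both $x$ and $y$ are bounded. Suppose $J_j\to\pm\infty$ along a subsequence. Since $\dot I$ is bounded, all $N$ trajectory segments eventually lie in $\{\pm I_j\ge R_0\}$. Then (3) gives $\partial_{J_j}\Phi=v_j\mp K\ne0$, a contradiction. So the sequence is bounded.

**Step 3: minimax values.** Put
$$Z=\{y=0,\ J=I^*\},\qquad\Delta=\{x=0,\ |(y,J-I^*)|\le\rho\},\qquad Y=\{\Phi<a-1\}.$$
Then $\Phi\ge a$ on $Z$ and $\Phi\le b$ on $\Delta$. For large $\rho$ we have $\partial\Delta\subset Y$. The composite inclusion
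$$(\Delta,\partial\Delta)\to(X,Y)\to(X,X\setminus Z)$$
induces an isomorphism on real homology.

Let $\eta_1,\dots,\eta_{n-1}\in H^1(\mathbb T;\mathbb R)$ be a basis of the annihilator of $v$, pulled back to $X$. In $H_*(X,Y)$ define $\alpha_0=[\Delta,\partial\Delta]$ and $\alpha_i=\eta_i\cap\alpha_{i-1}$. Each $\alpha_i$ comes from a class in $H_*(\Delta,\partial\Delta)$, which is nonzero by Poincaré duality on $\mathbb T$. Hence $\alpha_i$ has nonzero image in $H_*(X,X\setminus Z)$. It follows that
$$c_i=\inf\{c\ge a-1:\ \alpha_i\text{ comes from }H_*(\{\Phi<c\},Y)\}$$
lies in $[a,b]$.

We use the standard deformation lemma [S, Ch. II, §3]. Under the Palais–Smale condition, let $\mathcal N$ be an open neighbourhood of the critical set at level $c$. Then for some $\epsilon\in(0,1)$, a deformation that does not increase $\Phi$ carries $\{\Phi<c+\epsilon\}$ into $\{\Phi<c-\epsilon\}\cup\mathcal N$. In particular each $c_i$ is a critical value.

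**Step 4: the values are distinct.** We may assume that only finitely many orbit images of class $v$ have action in $[a,b]$. The critical set at level $c=c_{i-1}$ is then a finite union of disjoint embedded circles, formed by time shifts. Each circle projects to a loop of class $v$ in $\mathbb T$. So $\eta_i$ restricts to zero on a tubular neighbourhood $\mathcal N$ of these circles. Represent $\eta_i$ by a cocycle that vanishes on simplices in $\mathcal N$.

By deformation and subdivision, $\alpha_{i-1}$ is represented by a sum of a chain in $\{\Phi<c-\epsilon\}$ and a chain in $\mathcal N$. Capping with the cocycle kills the second chain, so $c_i\le c-\epsilon$. Thus $c_0>\dots>c_{n-1}$. Orbits with the same image have the same action, so there are $n$ distinct images. ∎

## 4. Proof of Proposition 2

Write $W=W^s$, and let $W_\delta$ be its closed $\delta$-neighbourhood.

### 4.1 The penalized Hamiltonian

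Fix a compact interval $W'\subset(0,\infty)$ containing $W$ in its interior, and fix $\tau>\max W'$. Choose $g:[0,\infty)\to\mathbb R$ with
$$g'(h)=\frac{\tau h}{1+h}\ \text{ if }s=+,\qquad g'(h)=\frac{\tau}{1+h}\ \text{ if }s=-.$$
Then $sg''>0$, and $g'$ maps $(0,\infty)$ bijectively onto $(0,\tau)$. Put
$$e(h)=hg'(h)-g(h),\qquad L=e\circ(g')^{-1},\qquad[h_1,h_2]=(g')^{-1}(W').$$
The function $se$ is strictly increasing on $[0,\infty)$, so $L$ is continuous and injective. Concavity of $h\mapsto s(Th-g(h))$ gives
$$s(Th-g(h))\le sL(T)\qquad(h\ge0,\ 0<T<\tau),\tag{4}$$
with equality when $g'(h)=T$.

Fix constants $K$, $c>0$ and $R>1$ such that
$$K>\max_j|v_j|,\qquad K>\tau\max_j\sup|\omega_j|,\qquad H\ge c\max_jI_j,\qquad cR\exp(-\tau B)>h_2+1.$$
For $0<\varepsilon<1$, choose a smooth $\sigma:\mathbb R\to(0,\infty)$ with $0\le\sigma'\le1$ that is

- constant on $(-\infty,0]$ and on $[R+1,\infty)$;
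- the identity on $[\varepsilon,R]$;
- concave on $[R,\infty)$.

The function $|x-\sigma(x)|$ is smooth, because it equals $\sigma(x)-x$ for $x\le R$ and $x-\sigma(x)$ for $x\ge\varepsilon$. Write $\sigma(I)=(\sigma(I_j))_j$ and define
$$G(\varphi,I)=g\big(H(\varphi,\sigma(I))\big)+sK\sum_j|I_j-\sigma(I_j)|.$$
The vector $\sigma(I)$ stays in a compact subset of the open orthant. So $G$ is smooth with bounded first and second derivatives, and $sG$ satisfies hypothesis (i) of Lemma 3.

### 4.2 The penalty creates no orbits in the action window

**Claim.** *There is $\delta_0>0$, with $W_{\delta_0}\subset W'$, such that the following holds for all $\varepsilon<\delta_0$. Every 1-periodic orbit of $G$ of class $v$ with action in $L(W_{\delta_0})$ satisfies $\varepsilon<I_j(t)<R$ for all $j$ and $t$.*

*Proof.* Along an orbit write $\sigma_j(t)=\sigma(I_j(t))$, and evaluate $H$ and its derivatives at $(\varphi,\sigma(I))$. By (1),
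$$|\dot\sigma_j|\le\tau B\sigma_j,\qquad\text{so}\qquad\max_t\sigma_j\le\exp(\tau B)\min_t\sigma_j.\tag{5}$$
Let $\iota_j=-1$ where $I_j\le R$, and $\iota_j=1$ where $I_j>R$. Then
$$\dot\varphi_j=g'(H)\omega_j+(1-\sigma'(I_j))\big(sK\iota_j-g'(H)\omega_j\big).\tag{6}$$
Put $r(x)=\sigma(x)-x\sigma'(x)$. Euler's identity $H=\sum\omega_j\sigma_j$ gives
$$\langle I,\dot\varphi\rangle-G=e(H)+\sum_jr(I_j)\big(sK\iota_j-g'(H)\omega_j\big).\tag{7}$$
We have $|r|\le\varepsilon$ on $(-\infty,R]$. By concavity, $r\ge0$ on $[R,\infty)$.

*The upper bound.* Suppose $I_j\ge R$ at some time. By (5) and the choice of $R$, we have $H>h_2+1$ at all times. By (7),
$$s\mathcal A\ge se(h_2+1)-2nK\varepsilon>se(h_2)$$
for small $\varepsilon$. So $\mathcal A\notin L(W')$. Hence, for small $\varepsilon$, orbits with action in $L(W')$ satisfy $I_j<R$ for all $j$, and by (7) they satisfy
$$\Big|\mathcal A-\int_0^1e(H)\,dt\Big|\le2nK\varepsilon.\tag{8}$$

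*The lower bound.* Suppose the claim fails. Then there are $\varepsilon_k,\delta_k\to0$ and orbits $(\varphi^k,I^k)$ with actions in $L(W_{\delta_k})$, each of which meets some set $\{I_j\le\varepsilon_k\}$. Lift them so that $\varphi^k(0)$ is bounded. By (5) and (6), the curves $(\varphi^k,\sigma^k)$ are uniformly Lipschitz. A subsequence converges uniformly to a Lipschitz curve $(\varphi,\bar I)$, with $\bar I$ one-periodic and $\varphi(t+1)=\varphi(t)+v$.

By (5), each $\bar I_j$ vanishes either identically or nowhere. The set $E=\{j:\bar I_j\equiv0\}$ is nonempty. By (8),
$$\int_0^1e(H(\varphi,\bar I))\,dt\in L(W).\tag{9}$$
Since $e(0)\notin L(W)$, not all $\bar I_j$ vanish. So $\bar I$ takes values in $\mathcal C$, where the derivatives of $H$ are continuous.

For $j\notin E$ and large $k$ we have $\varepsilon_k<I^k_j<R$. Passing to the limit in the integrated equations gives
$$\dot\varphi_j=g'(H)\omega_j,\qquad\dot{\bar I}_j=-g'(H)\partial_{\varphi_j}H .$$
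For $j\in E$, equation (6) with $\iota_j=-1$ and the choice of $K$ give $s(\dot\varphi^k_j-g'(H)\omega_j)\le0$. Integrating over arbitrary intervals shows that the limit satisfies the same inequality almost everywhere.

For $j\in E$ we also have $\partial_{\varphi_j}H=0$ along the limit, by (1). Therefore $H(\varphi,\bar I)$ is a constant $h>0$. By (9), $T=g'(h)$ lies in $W$. The curve
$$t\mapsto\big(\varphi(t/T),\ \bar I(t/T)/h\big)\tag{10}$$
is an $s$-boundary solution of period $T\in W$. This contradicts the hypothesis. ∎

### 4.3 Conclusion

Let $0<\delta\le\delta_0$. We verify (ii) and (iii) of Lemma 3 for the pair $(sG,sv)$.

Let $T^*=\max F_v$ if $s=+$, and $T^*=\min F_v$ if $s=-$. Thus $T^*\in W$. Using $K>|v_j|$ and then (4),
$$s(\langle v,I\rangle-G)\le s\big(\langle v,\sigma(I)\rangle-g(H)\big)\le s(T^*H-g(H))\le sL(T^*).$$
This is (ii).

Next, for $I^*$ in the open orthant, let $T'=\min_\varphi F_v(\varphi,I^*)$ if $s=+$, and $T'=\max_\varphi F_v(\varphi,I^*)$ if $s=-$. By continuity and the definition of $W$, we can choose $I^*$ so that $T'\in W_\delta$. Let $h'=(g')^{-1}(T')$, and rescale $I^*$ so that $\langle v,I^*\rangle=T'h'$.

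Then $sH(\varphi,I^*)\le sh'$ for all $\varphi$, with equality somewhere. In particular $I_j^*\le h_2/c<R$. Take $\varepsilon<\min(\delta_0,\min_jI^*_j)$. Since $g$ is increasing,
$$s\big(\langle v,I^*\rangle-G(\varphi,I^*)\big)\ge s(T'h'-g(h'))=sL(T').$$
This is (iii).

Time reversal turns orbits of $-G$ of class $-v$ into orbits of $G$ of class $v$, and changes the sign of the action. So for either sign, Lemma 3 gives $n$ distinct 1-periodic orbits of $G$ of class $v$ with actions in $L(W_\delta)$.

By the Claim, these are interior orbits of $g(H)$. Each lies in a level $\{H=h\}$ and has action $e(h)$, so $T=g'(h)\in W_\delta$. The rescaling (10) turns it into a closed orbit of $H$ in $\{H=1\}$, of class $v$ and period $T$.

Since $v$ is primitive, $T$ is the minimal period. The rescaled orbit therefore determines $T$, hence $h$, hence the original orbit. So the $n$ rescaled orbits are distinct. This proves Proposition 2 and Theorem B. ∎

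**Proof of Corollary C.** Each primitive $v\in U$ with $\max F_v<T$ contributes $n$ prime orbits of period less than $T$. The function $v\mapsto\max F_v$ is continuous and positively homogeneous. Primitive vectors of $\Lambda$ have density $|\Gamma|/\zeta(n)$, which gives the estimate. For the last assertion, a $+$-obstruction for $v\in(0,\infty)^n$ has $\ell_j\ge v_j>0$ for all $j$. ∎

For example, take $H=(\sum I_j^2)^{1/2}-a\sum I_j$ with $0<a<n^{-1/2}$. Then $\omega_j=-a$ on $\{I_j=0\}$. So the last assertion of Corollary C applies to every form that agrees with this one near $D$, whatever it does elsewhere.

## 5. Proof of Theorem A (a)–(c)

Let $n=2$ and $v=(p,q)$. Put
$$A_0=qT_0,\qquad A_1=pT_1,\qquad d_0=p-q\theta_0,\qquad d_1=q-p\theta_1,$$
and consider the conditions
$$A_i>0,\qquad s\,d_i>0,\qquad s(A_i-A_{1-i})\ge0.\tag{$C_{i,s}$}$$
Under $(C_{i,+})$, $v$ has a positive entry. Under $(C_{i,-})$, both entries are positive.

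By definition, $v\in J_i$ exactly when $(C_{i,s})$ holds for some $s$. Let $m(v)\in\{0,1,2\}$ be the number of signs $s$ for which $(C_{i,s})$ holds for some $i$. The hypothesis of (a) says $m(v)\ge1$.

Conditions $(C_{0,+})$ and $(C_{1,-})$ place $u_0$ and $u_1$, respectively, after $w$ in the ordering. The other two conditions place them before $w$. Hence the hypothesis of (b) says $m(v)=2$. We must find $2m(v)$ orbits.

Call $\{I_i=0\}$ *face $i$*. The orbit $L_i$, traversed for time $T$, has $\ell=(T/T_i)u_i$. So Lemma 1 gives:

$(*)$ *An $s$-boundary solution on face $i$ has period $A_i$, and exists only if $s\,d_i\le0$.*

We shall move the windows $W^\pm$ away from these periods by changing coordinates. A *coordinate change* is a symplectic diffeomorphism $\Psi$ of $\mathbb T\times\mathcal C$, smooth up to the boundary, that commutes with dilations, preserves each face, and is isotopic to the identity. Replacing $H$ by $H\circ\Psi^{-1}$ preserves the classes and periods of closed orbits.

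It also preserves admissibility. Indeed, (1) says that $\frac{d}{dt}\log I_j$ is bounded along the flow. The function $\log(I_j\circ\Psi/I_j)$ is smooth and homogeneous of degree zero, so its derivative along the flow is bounded as well.

**Step 1: uniform motion along the link.** On face 0 we have $H=I_1a_1(\varphi_1)$, with $\int_0^1dx/a_1=T_0$. On face 1 we have $H=I_0a_0(\varphi_0)$, with $\int_0^1dx/a_0=T_1$. Define
$$\kappa_j(x)=\frac1{T_{1-j}}\int_0^x\frac{dx'}{a_j(x')},\qquad\tilde\varphi_j=\kappa_j(\varphi_j),\qquad\tilde I_j=I_j/\kappa_j'(\varphi_j).$$
Each $\kappa_j'$ is positive, has mean one, and is invariant under the $j$-th components of $\Lambda$. So this is a coordinate change, and it is independent of $v$. It multiplies $\dot\varphi_j-\omega_j$ by $\kappa_j'>0$, so $(*)$ remains true.

Dropping tildes, we now have
$$H=I_1/T_0\ \text{ on face }0,\qquad H=I_0/T_1\ \text{ on face }1.\tag{11}$$
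Thus $F_v\equiv A_i$ on face $i$, and
$$W^+\subset[\max(A_0,A_1),\infty),\qquad W^-\subset(0,\min(A_0,A_1)].\tag{12}$$

**Step 2: the case $A_0\ne A_1$.** Assume $(C_{i,s})$. By $(*)$, face $i$ carries no $s$-boundary solution. Those on the other face have period $A_{1-i}$, which lies outside $W^s$ by (12). Proposition 2 gives two $v$-orbits with periods arbitrarily close to $W^s$.

If $m(v)=2$, the two windows are disjoint by (12). For small $\delta$ we obtain four distinct orbits.

**Step 3: the case $A_0=A_1=A$.** By symmetry, assume $(C_{0,s})$. We find two $v$-orbits whose periods $T$ satisfy $s(T-A)>0$. This gives $2m(v)$ distinct orbits in total.

On face 0 the angles move by the vector field $\mathcal X=(\omega_0(\varphi),1/T_0)$, which is smooth by (2). Let $\psi^t$ be its flow on $\mathbb R^2$, with first component $\psi^t_0$. For $t_*>0$ put
$$\chi(\varphi)=\frac1{t_*}\int_0^{t_*}\psi^t_0(\varphi)\,dt .$$
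Each $\psi^t$ maps lines $\{\varphi_1=\text{const}\}$ to such lines by increasing diffeomorphisms, so $\partial_{\varphi_0}\chi>0$. The function $\chi-\varphi_0$ is $\Lambda$-periodic. Moreover
$$\mathcal X\chi=\frac{\psi_0^{t_*}(\varphi)-\varphi_0}{t_*}\longrightarrow\frac{\theta_0}{T_0}\qquad(t_*\to\infty),$$
uniformly in $\varphi$, because the limit defining a circle rotation number is uniform. Since $p-A\theta_0/T_0=d_0$, we can fix $t_*$ such that
$$s(p-A\,\mathcal X\chi)>0\quad\text{everywhere}.\tag{13}$$

The isotopy $\varphi\mapsto((1-\nu)\varphi_0+\nu\chi(\varphi),\varphi_1)$, $\nu\in[0,1]$, is generated by vector fields $k_\nu(\varphi)\partial_{\varphi_0}$ on $\mathbb T$. Let $\beta(I)$ be smooth and homogeneous of degree zero, equal to 1 near face 0 and to 0 near face 1. Let $\Psi$ be the time-one map of the Hamiltonian $k_\nu(\varphi)I_0\beta(I)$.

Then $\Psi$ is a coordinate change. It fixes face 1 pointwise and acts on face 0 by $(\varphi_0,\varphi_1,I_1)\mapsto(\chi(\varphi),\varphi_1,I_1)$. So $\hat H=H\circ\Psi^{-1}$ still satisfies (11), and hence all its boundary solutions have period $A$.

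On face 0, the derivative $\hat\omega_0=\partial_{I_0}\hat H$ is the velocity of the new first angle. Thus $\hat\omega_0=(\mathcal X\chi)\circ\Psi^{-1}$. At $I=(x,T_0)$ we obtain, uniformly in $\varphi$ as $x\to0^+$,
$$\frac{\langle v,I\rangle}{\hat H}=\frac{A+px}{1+x\hat\omega_0+o(x)}=A+x(p-A\hat\omega_0)+o(x).$$
By (13), $s(F_v-A)>0$ on this whole torus when $x>0$ is small. So the window $W^s$ of $\hat H$ lies in $\{T:s(T-A)>0\}$. Proposition 2, with small $\delta$, gives the two orbits. This proves (a) and (b).

**Step 4: periods.** The Hamiltonian used in Step 2 does not depend on $v$, and its windows lie below $\max F_v\le C|v|$. Step 3 concerns at most one primitive $v$. Enlarging $C$ gives the period bound in (c).

Unless $\theta_0=T_0/T_1=1/\theta_1$, the set $J_0\cup J_1$ contains an open sector. The number of primitive vectors in it with $C|v|\le T$ grows like a positive multiple of $T^2$. This proves (c). ∎

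## 6. Sharpness

**Proof of Theorem A(d).** First take $H$ independent of $\varphi$. Any smooth positive function $h(x)=H(x,1-x)$ on $[0,1]$ defines an adapted form. Prescribing $T_i$ and $\theta_i$ means prescribing
$$h(0)=\frac1{T_0},\qquad h'(0)=\frac{\theta_0-1}{T_0},\qquad h(1)=\frac1{T_1},\qquad h'(1)=\frac{1-\theta_1}{T_1}.$$
The function $F(x)=(px+q(1-x))/h(x)$ then satisfies
$$F(0)=A_0,\qquad F'(0)=T_0d_0,\qquad F(1)=A_1,\qquad F'(1)=-T_1d_1.$$
The torus over $x\in(0,1)$ carries $v$-orbits exactly when $v$ is a positive multiple of $\nabla H$ there. This means $F'(x)=0$ and $F(x)>0$. We can choose $h$ so that there are exactly $m(v)$ such points, all non-degenerate. Up to symmetry, the cases are these.

- If $p,q\le0$, there are no such points, and $m(v)=0$.
- If $q\le0<p$, then $F\le0$ on an interval $[0,x_0]$ with $x_0<1$, and $F(x_0)=0<F'(x_0)$. Fix $h$ near this interval. Beyond it, $F$ may be any positive function. Take $F'>0$, except for a short final descent if $F'(1)<0$.
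- If $p,q>0$ and $A_0<A_1$, then $F$ may be any positive function with the given boundary data. Take $F'>0$ in the interior, except for a short descent at each endpoint where $F'<0$.
- If $p,q>0$ and $A_0=A_1$, then $(d_0,d_1)\ne(0,0)$ by hypothesis. Use one maximum and one minimum if $d_0d_1<0$, and a single extremum otherwise.

It remains to replace each of these tori by exactly two $v$-orbits. Choose integral angle coordinates $(\alpha,\beta)$ in which $v=(0,1)$. Near the torus $I_\beta=\langle v,I\rangle>0$, and $H=I_\beta k(y)$. Here $y=I_\alpha/I_\beta-y_0$ vanishes on the torus, and $k'(0)=0\ne k''(0)$. Replace $k$ by
$$k_\delta=k(y)+\delta\,b(y)\cos2\pi\alpha,$$
where $b$ is a bump function equal to 1 near 0 and supported in a small interval $(-\rho,\rho)$. This does not change $T_i$ or $\theta_i$.

The shell $\{|y|<\rho\}$ is invariant, and in it
$$\dot\alpha=\partial_yk_\delta,\qquad\dot y=-\partial_\alpha k_\delta,\qquad\dot\beta=k_\delta-(y+y_0)\partial_yk_\delta\ge k(0)/2$$
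for small $\rho$ and $\delta$. So a $v$-orbit in the shell has period at most $2/k(0)$.

Along such an orbit, $\dot\alpha$ and $\dot y$ have mean zero, so each vanishes somewhere. Since $\dot y=O(\delta)$ and $k''(0)\neq0$, it follows that $y=O(\delta)$ throughout. Hence $b=1$ along the orbit. Differentiating the equations gives
$$\|\dot\alpha\|_\infty\le C\|\dot y\|_\infty\le C'\delta\|\dot\alpha\|_\infty .$$
For small $\delta$ this forces $\dot\alpha=\dot y=0$, that is, $y=0$ and $\alpha\in\{0,\frac12\}$. These two circles are indeed $v$-orbits. The perturbed form therefore has exactly $2m(v)$ of them. ∎

**The number $n$ in Theorem B is optimal.** Let $\Gamma=\{1\}$, $v=(1,\dots,1)$ and $\mu_j=|z_j|^2/|z|^2$. The $(n-1)$-torus $\mathbb T/\mathbb Rv$ carries a smooth function $u$ with exactly $n$ critical points (see [CLOT, Ch. 7]). Let $b(\mu)$ be a bump function supported in the open simplex and equal to 1 near its barycentre. For small $\delta$, the function
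$$k=\sum\mu_j^2+\delta\,b(\mu)u(\varphi)$$
on $\mathbb CP^{n-1}$ has exactly $n$ critical points off the coordinate hyperplanes.

Take $H=|z|^2(1+\varepsilon k)$. Near $D$ we have $\pi\omega_j=1+\varepsilon(2\mu_j-\sum_i\mu_i^2)$. So along $D$ the normal frequencies are smaller than the tangential ones, and there is no $+$-obstruction.

For small $\varepsilon$, every $v$-orbit has period close to $\pi$. It projects to a periodic orbit of the Hamiltonian $\varepsilon k$ on $\mathbb CP^{n-1}$. This projection is constant, because a $C^1$-small vector field has no nonconstant periodic orbits of bounded period. The $v$-orbits are therefore exactly the $n$ Hopf fibres over the critical points above.
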